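\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schauder estimates for the Neumann problem]
{Sharp Schauder estimates for Hessian equations with Neumann boundary conditions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global $C^{2,\alpha}$ estimates and classical solvability for the Neumann problem for the $k$-Hessian equation, $2\le k\le n$, on compact Riemannian manifolds with boundary, under geometric conditions that hold in every uniformly convex Euclidean domain. The right hand side is $C^\alpha$, the boundary is $C^{2,\beta}$ and the boundary data are $C^{1,\beta}$, where $\alpha\le\beta$ and $\beta>1-2/k$. The exponent $1-2/k$ is sharp. In particular, the linear Schauder theorem for the Neumann problem carries over to the Monge--Amp\`ere equation exactly when $\alpha>1-2/n$.
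\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected open subset, with nonempty boundary, of a smooth closed Riemannian manifold $(\tilde M^n,g)$. Every connected smooth compact manifold with boundary arises in this way, and this description allows $\partial M$ to be less regular than $g$. Fix a smooth symmetric $2$-tensor $\chi$ and an integer $2\le k\le n$. We study the equation
\begin{equation}\label{eq}
\sigma_k(\nabla^2u+\chi)=\psi(x)>0\quad\text{in }M
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
\nabla_\nu u=\varphi(x,u)\quad\text{on }\partial M.
\end{equation}
Here $\nu$ is the inner unit normal, $\varphi=\varphi(x,z)$, and $\sigma_k(A)$ is the $k$-th elementary symmetric function of the eigenvalues of $A$ with respect to $g$. We write $A\in\Gamma_k$ if $\sigma_j(A)>0$ for $1\le j\le k$, and call $u$ \emph{admissible} if $\nabla^2u+\chi\in\Gamma_k$. The case $k=n$ is the Monge--Amp\`ere equation.

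For the Laplacian, Schauder theory gives $u\in C^{2,\alpha}(\bM)$ as soon as $\psi\in C^\alpha$, $\varphi\in C^{1,\alpha}$ and $\partial M\in C^{2,\alpha}$. Our purpose is to decide when the same is true for \eqref{eq}--\eqref{bc}.

With smooth data, the problem was solved in uniformly convex domains of $\R^n$ by Lions--Trudinger--Urbas \cite{LTU} for $k=n$ and by Ma--Qiu \cite{MQ} for all $k$, after Trudinger \cite{Tr} had treated balls; see also Jiang--Trudinger \cite{JiT}. Guan--Xiang \cite{GX} considered general concave operators on manifolds. Their boundary estimate requires $\partial M$ to be umbilic and $g$ to be locally conformally flat near it. All these works differentiate the equation and the boundary condition twice.

For the Monge--Amp\`ere equation with $\psi\in C^\alpha$, global estimates are due to Trudinger--Wang \cite{TW} and Savin \cite{Sa} for the Dirichlet problem, and to Chen--Liu--Wang \cite{CLW} for the second boundary value problem. Jian--Tu \cite{JT} treated oblique problems in dimension two, and in higher dimensions assuming that the solution grows at most quadratically along the boundary. The work closest to ours is that of Lyu \cite{Lyu}. For all $k$ he proved $W^{2,p}$ and $C^{2,\alpha}$ estimates for the Neumann and Robin problems in uniformly convex $C^{2,1}$ domains of $\R^n$ with $C^{1,1}$ boundary data. For less regular boundaries and data his estimate \cite[Proposition 3.1]{Lyu} is conditional on a H\"older bound for $\nabla u$ with exponent close to one.

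We now state our assumptions. The exponents satisfy
\begin{equation}\label{exp}
0<\alpha\le\beta<1,\qquad \beta>1-\frac2k .
\end{equation}
The boundary is $C^{2,\beta}$, and $M$ is $\Gamma_k$-admissible in the sense of \cite{GX}: there is $\ul u\in C^{2,\beta}(\bM)$ with
\begin{equation}\label{adm}
\nabla^2\ul u\in\Gamma_k\ \text{ in }\bM,\qquad \ul u=0\ \text{ on }\partial M.
\end{equation}
By Hopf's lemma there is then $c_0>0$ with $\nabla^2\ul u-c_0g\in\Gamma_k$ and $-\ul u\ge c_0\dist(\cdot,\partial M)$. A bounded domain in $\R^n$ satisfies \eqref{adm} if its boundary is strictly $(k-1)$-convex (cf.\ \cite{CNS}). One takes a regularized maximum of $-\dist+C\dist^2$ and a suitable convex quadratic function.

Let $-K_0\le0$ be a lower bound for the sectional curvature on $\bM$. Let $\kappa$ be the least principal curvature of $\partial M$, with the sign for which balls in $\R^n$ have $\kappa>0$. We assume that, for some $\eta\in C^2(\bM)$ and some constant $a\ge0$,
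\begin{align}
\nabla^2\eta+a\chi-2K_0g&\in\overline\Gamma_k\quad\text{in }\bM,\label{w1}\\
\varphi_z+2\kappa+\nabla_\nu\eta-a\varphi&>0\quad\text{on }\partial M.\label{w2}
\end{align}

\begin{remark}
Conditions \eqref{w1}--\eqref{w2} hold in each of the following cases.

(i) The sectional curvature is nonnegative and $\varphi_z+2\kappa>0$. Take $\eta=0$ and $a=0$.

(ii) $M$ satisfies \eqref{adm} and $\varphi_z$ exceeds a constant depending on $(M,g)$. Take $\eta=C\ul u$ and $a=0$.

(iii) As in \cite{GX}, there is an admissible $v$ with $\nabla_\nu v>\varphi$ for $z$ in the range of $u$. Take $\eta=av$ with $a$ large.

Some condition of this kind is needed, at least for $3\le k\le n-2$, by the examples in \cite{Lyu} on nonconvex domains. We do not claim that \eqref{w2} is the weakest one.
\end{remark}

Our main result is the following estimate.

\begin{theorem}\label{main}
Assume \eqref{exp}--\eqref{w1} and $\varphi_z\ge0$, and let $\partial M$, $\ul u$, $\psi$, $\varphi$ be smooth. Let $u\in C^\infty(\bM)$ be an admissible solution of \eqref{eq}--\eqref{bc} such that the left side of \eqref{w2} at $z=u(x)$ is at least $\epsilon_0>0$. Then
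\[ |u|_{C^{2,\alpha}(\bM)}\le C. \]
The constant depends only on $n,k,\alpha,\beta,g,\chi,a,K_0,c_0,\epsilon_0$, the $C^{2,\beta}$ character of $\partial M$, and upper bounds for
\[ |u|_{C^0},\quad |\eta|_{C^2},\quad |\ul u|_{C^{2,\beta}},\quad |\log\psi|_{C^\alpha},\quad
|\varphi|_{C^{1,\beta}(\partial M\times\{|z|\le|u|_{C^0}+1\})}. \]
\end{theorem}

The proof uses a gradient estimate that needs no geometric hypothesis and no continuity of $\psi$.

\begin{theorem}\label{grad}
Let $\partial M\in C^2$ and $\varphi\in C^1$, and let $u\in C^2(\bM)$ be an admissible solution of \eqref{eq}--\eqref{bc}. Then
\begin{equation}\label{gradest}
\max_{\bM}|\nabla u|\le C\big(\sup|u|+\sup|\chi|+\sup\psi^{1/k}+\sup(|\varphi|+|\nabla_x\varphi|)\big),
\end{equation}
where $C$ depends only on $g$, the $C^2$ character of $\partial M$ and $\sup|\varphi_z|$. The variable $z$ runs over the range of $u$.
\end{theorem}

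These estimates give the following existence theorem.

\begin{theorem}\label{exist}
Assume \eqref{exp} and \eqref{adm}. Let $\partial M\in C^{2,\beta}$, $0<\psi\in C^\alpha(\bM)$ and $\varphi\in C^{1,\beta}_{\rm loc}(\partial M\times\R)$. Suppose that \eqref{w1}--\eqref{w2} hold with $a=0$ for all $z$.

{\rm(i)} If $\varphi_z\ge\gamma_0>0$, then \eqref{eq}--\eqref{bc} has a unique admissible solution $u\in C^{2,\alpha}(\bM)$.

{\rm(ii)} If $\varphi=\varphi(x)$, there is a unique constant $c$ such that \eqref{eq} has an admissible solution $u\in C^{2,\alpha}(\bM)$ with $\nabla_\nu u=\varphi+c$. The solution is unique up to an additive constant.
\end{theorem}

For $k=2$ every $\beta\in(0,1)$ is allowed. For $k\ge3$ the lower bound on $\beta$ cannot be relaxed.

\begin{theorem}\label{sharp}
Let $3\le k\le n$. On a ball $B\subset\R^n$ there are $0<\psi\in C^\infty(\bar B)$ and $\phi\in C^{1,1-2/k}(\partial B)$ such that the problem
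\begin{equation}\label{robin}
\sigma_k(\nabla^2u)=\psi,\qquad \nabla_\nu u=u+\phi\ \text{ on the boundary}
\end{equation}
has no admissible solution in $C^2(B)\cap C^1(\bar B)$.
\end{theorem}

Together, the last two theorems answer our question.

\begin{corollary}
Let $0<\alpha<1$. Problem \eqref{robin} has an admissible solution in $C^{2,\alpha}(\bar\Omega)$ for every bounded uniformly convex $C^{2,\alpha}$ domain $\Omega\subset\R^n$, every positive $\psi\in C^\alpha(\bar\Omega)$ and every $\phi\in C^{1,\alpha}(\partial\Omega)$ if and only if $\alpha>1-2/k$.
\end{corollary}

To our knowledge this is new for the Monge--Amp\`ere equation in dimensions $n\ge3$ even when $\psi\equiv1$.

We describe the proof of Theorem \ref{main}. Let $N=\max|\nabla^2u|$. The linearized operator has ellipticity ratio at most $CN^k$. We show that a boundary error of order $|x-x_0|^{1+\beta}$ is then dominated by a supersolution of slope $CN^{k(1-\beta)/2}$, which is $o(N)$ precisely when $\beta>1-2/k$. Combined with difference quotients, this proves that the double normal derivative is $o(N)$. Next we join $u$ to a family of solutions $v_h$ of penalized problems in which $\psi$, $\varphi$ and the normal field are mollified, at scales that depend on both $h$ and $N$. A weighted maximum of $\nabla^2v_h$ grows by at most $CNh^\gamma$ when $h$ is halved. It is small at the coarsest scale, and summing over the scales bounds $N$.

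Several ideas come from earlier work. Comparison with solutions of auxiliary equations, together with the strict concavity of $\log\sigma_k$, is used in a different form by Lyu \cite{Lyu}, who follows Chen, Zhou and Zhu. The treatment of tangential derivatives goes back to \cite{LTU}, and the absorption of the term $\sum F^{ii}|\lambda_i|$ in the normal estimate to \cite{MQ}. The use of infinitesimal rotations is Krylov's; see \cite{ITW}. The gradient estimate uses the method of Ishii--Lions \cite{IL}, as does \cite[Lemma 2.1]{Lyu}. Theorem \ref{sharp} rests on the singular solutions of Pogorelov and Urbas \cite{Ur}.

Section \ref{G} contains the gradient estimate. Section \ref{S} reduces the second derivative bound to a boundary inequality, which is proved in Section \ref{B}. Section \ref{E} treats the H\"older estimate, existence and sharpness.

\section{Gradient estimates}\label{G}

Let $d(x,y)$ be the distance in $\tilde M$. We extend functions from $\partial M$ to $\tilde M$ by making them constant in the vertical direction of graph charts and using a partition of unity. For a function $f$ on $\tilde M$ or $\tilde M\times\R$, its \emph{mollification} $f^{(t)}$ is obtained by convolving in fixed charts with an even nonnegative kernel of radius $t$, and patching with a partition of unity. Both operations preserve the inequality $f_z\ge0$. In this section $\omega$ is any $C^2$ function with $\omega>0$ in $M$, and $\omega=0$, $\nabla_\nu\omega>0$ on $\partial M$.

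We write $(\lambda|i)$ for $\lambda$ with the $i$-th entry omitted. For $\mu\in\R^{n-1}$ and $s>0$,
\begin{equation}\label{shift}
(\mu,-s)\in\Gamma_k\quad\Longrightarrow\quad(\mu_1-s/n,\dots,\mu_{n-1}-s/n,0)\in\Gamma_k .
\end{equation}
Indeed, if $\lambda\in\Gamma_k$ and $\lambda_n\le0$, then
$\sigma_{k-1}(\lambda|n)\ge\sigma_{k-1}(\lambda)\ge\frac1n\sum_i\sigma_{k-1}(\lambda|i)$.
Hence $\sigma_k$ does not decrease along the segment from the first vector to the second, and the segment cannot reach $\partial\Gamma_k$.

\begin{proof}[Proof of Theorem \ref{grad}]
Dividing $u$ and $\chi$ by a constant, we may assume that the sum in \eqref{gradest} is $1$. This does not change $\sup|\varphi_z|$. Continue $\varphi$ as a constant in $z$ beyond the range of $u$, and let $f$ be a Lipschitz extension of $\varphi/\nabla_\nu\omega$. For small $t>0$ the function $tf^{(t)}(x,z)$ has bounded first and second derivatives in $(x,z,t)$. Substitute $t=t_0\tanh(\omega/t_0)$ with $t_0$ small. We get a function $w(x,z)$, of class $C^1$ up to the boundary and with bounded second derivatives, such that $|w_z|\le\frac12$, and $w=0$, $\nabla_\nu w=\varphi$ on $\partial M$. Then $\hat u=u-w(\cdot,u)$ satisfies $\nabla_\nu\hat u=0$ on $\partial M$, and
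\begin{equation}\label{hat}
|\nabla u|\le C(1+|\nabla\hat u|),\qquad
\nabla^2\hat u=(1-w_z)(\nabla^2u+\chi)+O(1+|\nabla\hat u|^2).
\end{equation}

For $x\in\partial M$ and nearby $y\in\bM$, the inequality $\omega(y)\ge0$ shows that the normal derivative of $d(\cdot,y)$ at $x$ is at most $Cd(x,y)$. So we can fix $C_1$ such that
\[ \varrho(x,y)=d(x,y)\,e^{-C_1(\omega(x)+\omega(y))} \]
has negative inner normal derivative in each variable when $d(x,y)>0$ is small. Suppose that
\[ \hat u(x)-\hat u(y)-\varepsilon\log(1+L\varrho(x,y)) \]
has a positive maximum at $(x,y)\in\bM\times\bM$. We shall fix $\varepsilon$ small and then $L$ large. We have $x\ne y$ and $1+L\varrho\le e^{C/\varepsilon}$. Thus for large $L$ the distance $d(x,y)$ is small and $q=\varepsilon L/(1+L\varrho)$ is as large as we wish. By the choice of $C_1$, both points lie in $M$. At both of them $|\nabla\hat u|\le Cq$.

Identify $T_xM$ and $T_yM$ by parallel transport along the minimizing geodesic, and let $e$ be its unit tangent. Let $p,p'$ be vectors with $p-p'$ parallel to $e$. By the second variation formula, the Hessian of $\varrho$ in the direction $(p,p')$ is at most $C(|p|^2+|p'|^2)$. The first derivative of $\varrho$ in this direction has modulus at least $c|p-p'|-C\varrho(|p|+|p'|)$. Let $X,Y\in\Gamma_k$ be the values of $(1-w_z)(\nabla^2u+\chi)$ at $x$ and $y$. Since $q\varrho\le\varepsilon$, the second derivative test and \eqref{hat} give
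\[ X(p,p)-Y(p',p')\le-b|p-p'|^2+Cq^2(|p|^2+|p'|^2),\qquad b=cq^2/\varepsilon . \]
Fix $\varepsilon$ so that $Cq^2\le b/8n$ here.

Taking $p=e$, $p'=0$ gives $X(e,e)\le-b/2$. Let $\mu$ be the eigenvalues of $X$ restricted to $e^\perp$. Averaging $X$ with its reflection in $e^\perp$, we see that $(\mu,-b/2)\in\Gamma_k$. Taking $p$ to be the projection of $p'$ onto $e^\perp$ gives
\[ Y\ge\operatorname{diag}\Big(\mu_1-\frac b{2n},\dots,\mu_{n-1}-\frac b{2n},0\Big)+\frac b{4n}I . \]
By \eqref{shift} the first matrix lies in $\Gamma_k$, so $\sigma_k(Y)\ge(b/4n)^k$. But $\sigma_k(Y)\le2^k$, a contradiction when $L$ is large. Hence $|\nabla\hat u|\le\varepsilon L$, and \eqref{hat} finishes the proof.
\end{proof}

\section{Global estimates for second order derivatives}\label{S}

In this section and the next we work under the hypotheses of Theorem \ref{main}. Positive constants $C,c$ depend only on the quantities listed there. We put $\omega=-\ul u$ and extend $\nu$ to a smooth vector field with bounded $C^{1,\beta}$ norm. Given $x_0\in\bM$, we write $d=d(\cdot,x_0)$ and let $\rho$ be a smooth function with
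\[ d^2\le\rho\le Cd^2,\qquad|\nabla\rho|\le Cd,\qquad|\nabla^2\rho|\le C. \]

Let $F=\log\sigma_k$. At $A\in\Gamma_k$ the matrix $\bF=(F^{ij})$ of first derivatives of $F$ is positive definite and commutes with $A$. Let $F_i$ and $\lambda_i$ be the corresponding eigenvalues of $\bF$ and $A$, and set
\[ \cT=\sum F_i,\qquad\cA=\sum F_i|\lambda_i|,\qquad F_{\min}=\min F_i . \]
We use the Frobenius norm. Since $\sigma_2\ge0$, we have $|A|\le\tr A$ on $\overline\Gamma_k$. The next lemma is known; the proofs of \eqref{a3} and \eqref{a4} are those in \cite[(2.2), (2.6)]{Lyu}.

\begin{lemma}
Let $A,B\in\Gamma_k$ with $|A|,|B|\le CN$ and $|F(A)|\le C$. Then, at $A$,
\begin{gather}
F^{ij}A_{ij}=k,\qquad F^{ij}X_{ij}\ge|X|/\tr A\quad\text{for }X\in\overline\Gamma_k,\label{a1}\\
F_{\min}\ge c/N,\qquad c|A|^{1/(k-1)}\le\cT\le CN^{k-1},\label{a2}\\
F^{ij}(B-A)_{ij}\ge F(B)-F(A)+c|B-A|^2/N^2,\label{a3}\\
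\cA\le CN(\cT F_{\min})^{1/2}.\label{a4}
\end{gather}
\end{lemma}

\begin{proof}
By hyperbolicity \cite{Ga}, for symmetric $X$ we have $\sigma_k(A+tX)=\sigma_k(A)\prod_{i=1}^k(1+t\mu_i)$ with real $\mu_i$. If $s^2>\sum\mu_i^2$, then $A\pm X/s\in\Gamma_k$, so $2|X|/s\le|A+X/s|+|A-X/s|\le2\tr A$. Hence
\[ -F^{ij,rs}X_{ij}X_{rs}=\sum\mu_i^2\ge|X|^2/(\tr A)^2, \]
which gives \eqref{a3}. If $X\in\overline\Gamma_k$, all $\mu_i$ are nonnegative and $F^{ij}X_{ij}=\sum\mu_i\ge|X|/\tr A$. With homogeneity this proves \eqref{a1} and the bound on $F_{\min}$. The bounds on $\cT=(n-k+1)\sigma_{k-1}/\sigma_k$ follow from the Newton--Maclaurin inequalities.

Let $\lambda_1$ be the largest eigenvalue, $q=\sigma_{k-1}(\lambda|1)$ and $q_i=\sigma_{k-2}(\lambda|1i)>0$. Since $\lambda_1q+\sigma_k(\lambda|1)>0$,
\[ \sum_{i>1}\lambda_i^2q_i=\sigma_1(\lambda|1)q-k\sigma_k(\lambda|1)\le CNq . \]
As $\sigma_{k-1}(\lambda|i)=q+(\lambda_1-\lambda_i)q_i$, we get $\sum F_i\lambda_i^2\le CN^2F_{\min}$. The Schwarz inequality gives \eqref{a4}.
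\end{proof}

For an admissible $v$ we write $U=\nabla^2v+\chi$ and $\cL=F^{ij}(U)\nabla_{ij}$. Replace $\eta$ by $\eta+\varepsilon\ul u$, with $\varepsilon$ so small that the left side of \eqref{w2} remains at least $\epsilon_0/2$. Then \eqref{a1} gives
\begin{equation}\label{Lw}
\cL\omega\le-c_0\cT,\qquad\cL(\eta-av)\ge(2K_0+c)\cT-ak .
\end{equation}

\begin{lemma}\label{int}
Let $v$ be smooth and admissible, with $|\nabla v|\le C$ and $F(U)=\tilde f$. Let $\hat S$ be a symmetric tensor with $|\hat S|_{C^2}\le C$, and let $W,H\in C^2(M)$ with $|W|+|\nabla W|\le C$. Suppose that $e^W\lambda_{\max}(\nabla^2v-\hat S)+H$ has a local maximum at $y\in M$, where the eigenvalue is $\lambda>0$, with unit eigenvector $e_1$. Then at $y$ we have $\lambda|\bF e_1|\le C(\cA+\cT)$ and
\[ \cL H+e^W\lambda(\cL W-2K_0\cT)\le C\big(\cA+\cT+|\nabla^2\tilde f|+|\bF(e_1,\nabla H)|\big). \]
\end{lemma}

\begin{proof}
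The first claim follows from $\lambda e_1=Ue_1+O(1)$. Put $V=\nabla^2v-\hat S$ and $X=\nabla_1U$. Let $\mathcal R=R(\cdot,e_1)e_1\ge-K_0I$ be the Jacobi operator. Differentiating the equation twice and commuting derivatives, we obtain $\nabla_iV_{1j}=X_{ij}+O(1)$ and
\[ F^{ij}\nabla_{ij}V_{11}=\nabla_{11}\tilde f-F^{ij,rs}X_{ij}X_{rs}+2\tr\big(\mathcal R\bF(\lambda I-U)\big)+O(\cT). \]
Since $\bF((\lambda+C)I-U)\ge0$ and $\tr(\bF U)=k$, the curvature term is at least $-2K_0\lambda\cT-C\cT$.

Let $J$ be skew. By orthogonal invariance and concavity,
\[ F(U+tX)\le F(U)+\tr\big(\bF(e^{-tJ}(U+tX)e^{tJ}-U)\big), \]
with equality at $t=0$. Comparing second derivatives gives
\begin{equation}\label{rot}
F^{ij,rs}X_{ij}X_{rs}\le4\tr(\bF XJ)+2\tr(\bF J^TUJ)+2\tr(\bF UJ^2).
\end{equation}
Let $p$ be the component of $\nabla W(y)$ orthogonal to $e_1$, and take $J\zeta=\frac12(\langle p,\zeta\rangle e_1-\langle e_1,\zeta\rangle p)$. Choose a local vector field $E$ with $E=e_1$ and $\nabla_\zeta E=J\zeta$ at $y$. At $y$ we have $\nabla|E|^2=p$ and, since $Ve_1=\lambda e_1$,
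\begin{align*}
\cL(V(E,E))={}&F^{ij}\nabla_{ij}V_{11}+4\tr(\bF XJ)+2\tr(\bF J^TUJ)\\
&+\lambda\big(\cL|E|^2-2\tr(\bF J^TJ)\big)+O(\cT).
\end{align*}
Now $4\tr(\bF J^TJ)=\bF(p,p)+|p|^2F^{11}$ and $|\tr(\bF UJ^2)|\le C\cA$. With \eqref{rot} and the first claim this yields
\begin{equation}\label{lower}
\cL(V(E,E))\ge\lambda\big(\cL|E|^2-\tfrac12\bF(p,p)-2K_0\cT\big)-C(\cA+\cT)-|\nabla^2\tilde f| .
\end{equation}
If $\Theta_0$ is the value of the local maximum, then $V(E,E)\le|E|^2e^{-W}(\Theta_0-H)$ near $y$, with equality at $y$. The gradient of $\log|E|^2-W$ at $y$ is $-(\nabla_1W)e_1$. Therefore
\begin{align*}
\cL(V(E,E))\le{}&\lambda\big(\cL|E|^2-\bF(p,p)-\cL W+(\nabla_1W)^2F^{11}\big)\\
&+e^{-W}\big(2\nabla_1W\,\bF(e_1,\nabla H)-\cL H\big).
\end{align*}
Comparison with \eqref{lower} proves the lemma.
\end{proof}

We now set up the regularized problems. Let $N=\max_{\bM}|\nabla^2u|$, which we may assume large. Put $\theta=(1-\beta)/(1+\beta)$. The condition $\beta>1-2/k$ is equivalent to $(k-1)\theta<1$. Let
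\[ \gamma=\min\Big\{\frac\alpha8,\ \frac{\theta\beta}4,\ \frac{1-(k-1)\theta}{10k}\Big\},\qquad h_0=N^{-1/(2k)} . \]
For $0<h\le h_0$ define
\begin{gather*}
\tau=h^\gamma,\qquad\ell=\min\{1,(hN^{k-1})^{1/2}\},\qquad\delta=\tau^4\ell N^{1-k},\\
r=\delta^{1/(1+\beta)},\qquad Q=r^{\beta-1}=\delta^{-\theta},\qquad D=\frac{N\delta}{\tau^3h}.
\end{gather*}
Thus $r$ will be the scale at which the boundary data are mollified, $\delta$ the resulting error, and $Q$ the size of their second derivatives. The symbol $o(\cdot)$ refers to $N\to\infty$, uniformly in $h$. For instance $\tau=o(1)$.

Since $\delta\le h^{1/2}$, the definitions give
\begin{equation}\label{p1}
\delta\ell\le\tau^4h,\quad\delta N\le\tau^4,\quad r^\beta\le\tau,\quad Q^{-\beta/2}\le\tau,\quad DN^{k-1}\le N/h .
\end{equation}
Also $D=\tau N/\ell$ if $\ell<1$, and $D\le\tau N$ if $\ell=1$. From $h\ge\ell^2N^{1-k}$ we get $\tau\ge\ell^{2\gamma}N^{-k\gamma}$, and so
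\[ \frac{Q\ell}{\tau N}=\tau^{-1-4\theta}\ell^{1-\theta}N^{(k-1)\theta-1}
\le\ell^{1-\theta-10\gamma}N^{(k-1)\theta-1+5k\gamma}\le N^{-\gamma}. \]
As $\tau N/\ell\le N+D$, we conclude that
\begin{equation}\label{p2}
Q=o(N+D).
\end{equation}

Let $f=\log\psi$, extended to $\tilde M$. Let $f_h$ be its mollification at scale $h^{1/2}$, and let $\xi_h,\varphi_h$ be the mollifications of $\nu,\varphi$ at scale $r$. Then $\partial_z\varphi_h\ge0$ and, for $|z|\le|u|_{C^0}+\frac12$,
\begin{equation}\label{moll}
\begin{gathered}
|f_h-f|\le C\tau^4,\qquad|f_h|_{C^\alpha}\le C,\qquad|f_h|_{C^2}\le C/h,\\
|\xi_h-\nu|+|\varphi_h-\varphi|\le C\delta,\qquad|\xi_h-\nu|_{C^1}+|\varphi_h-\varphi|_{C^1}\le C\tau,\\
|\xi_h|_{C^{1,\beta}}+|\varphi_h|_{C^{1,\beta}}\le C,\qquad|\xi_h|_{C^2}+|\varphi_h|_{C^2}\le CQ .
\end{gathered}
\end{equation}
The smooth data $f,\nu,\varphi$ themselves satisfy these bounds for $h\le2h_*$, where $h_*\in(0,h_0/2)$ is a number on which no constant will depend. Interpolating linearly for $h_*\le h\le2h_*$, we may thus assume that $(f_h,\xi_h,\varphi_h)=(f,\nu,\varphi)$ for $h\le h_*$. Write $\xi=\xi_h$ and consider
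\begin{equation}\tag{$P_h$}
F(\nabla^2v+\chi)=\tilde f:=f_h+\frac{v-u}h\ \text{ in }M,\qquad\nabla_\xi v=\varphi_h(x,v)\ \text{ on }\partial M.
\end{equation}
Put $b_0=\max|\eta|+a(\max|u|+1)$ and $A_0=4ne^{2b_0}$. We call a smooth admissible solution of $(P_h)$ \emph{controlled} if $|\nabla^2v|\le A_0N$. For $h\le h_*$, $u$ itself is a controlled solution. We shall use the boundary layer function
\[ \zeta=\ell(1-e^{-\omega/\ell}). \]
It satisfies $0\le\zeta\le\ell$, $|\nabla\zeta|\le C$ and $|\nabla^2\zeta|\le C/\ell$. On $\partial M$ we have $\zeta=0$ and $\nabla_\xi\zeta\ge c$.

\begin{lemma}\label{close}
A controlled solution $v$ of $(P_h)$ satisfies
\begin{gather*}
|v-u|\le C\tau^4h,\qquad|\nabla v-\nabla u|\le C\min\{\ell,\tau N\},\\
|\tilde f-f|\le C\tau^4,\qquad|\tilde f|_{C^\gamma}\le C,\qquad|\tilde f|_{C^2}\le CN/h .
\end{gather*}
\end{lemma}

\begin{proof}
By Theorem \ref{grad}, $|\nabla u|\le C$, so $\nabla_\xi u=\varphi_h(x,u)+O(\delta)$ on $\partial M$. For a large constant $C'$ the function $u^+=u-C'\delta\zeta$ therefore satisfies $\nabla_\xi u^+<\varphi_h(x,u^+)$. Since $|\nabla^2u^+-\nabla^2u|\le C\tau^4N^{1-k}$, the value of $\sigma_k$ changes by at most $C\tau^4$ along the segment from $u$ to $u^+$. So $u^+$ is admissible and $F(\nabla^2u^++\chi)\le f+C\tau^4$.

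As $\partial_z\varphi_h\ge0$, a positive maximum of $v-u^+$ cannot lie on $\partial M$. At an interior maximum the equation gives $v-u\le C\tau^4h$. Since $|u^+-u|\le C\delta\ell\le C\tau^4h$, we get $v-u\le C\tau^4h$ everywhere. The lower bound follows in the same way from $u+C'\delta\zeta$.

Write the boundary condition as $\nabla_\nu v=\varphi(x,v)+E(x)$, where $E=\nabla_{\nu-\xi}v+(\varphi_h-\varphi)(\cdot,v)$. By \eqref{moll},
\[ |E|_{C^1}\le C\delta N+C\tau(1+\max|\nabla v|). \]
Theorem \ref{grad} gives $\max|\nabla v|\le C+C\tau\max|\nabla v|$, so $|\nabla v|\le C$. Interpolation gives $|\nabla v-\nabla u|\le C(hN)^{1/2}$, and the second bound follows. Finally, $(v-u)/h$ has supremum at most $C\tau^4$ and gradient at most $C/h$. Its $C^\gamma$ seminorm is thus at most $C\tau^{4(1-\gamma)}h^{-\gamma}\le C$.
\end{proof}

Define a vector field $Y$ and a symmetric tensor $S$ on $\bM$ by
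\begin{equation}\label{defY}
\langle Y,t\rangle=\nabla_t\big(\varphi(\cdot,u)\big)-\langle\nabla_t\nu,\nabla u\rangle,\qquad S=Y\otimes\nu+\nu\otimes Y .
\end{equation}
On $\partial M$ the tensor $\nabla^2u-S$ has no mixed tangential--normal entries. We have $|S|\le C$ and $|S|_{C^\beta}\le CN$. Put
\[ \Phi[v,\hat S]=e^{\eta-av}\lambda_{\max}(\nabla^2v-\hat S)+2|\nabla v|^2,\qquad m(v)=\max_{\bM}\Phi[v,S]. \]
Since $|U|\le n\lambda_{\max}(U)$, every controlled solution, and in particular $u$, satisfies
\begin{equation}\label{equiv}
n^{-1}e^{-b_0}\max|\nabla^2v|-C\le m(v)\le e^{b_0}\max|\nabla^2v|+C .
\end{equation}

\begin{proposition}\label{key}
Let $N$ be large and let $v$ be a controlled solution of $(P_h)$. Then
\[ m(v)\le\bar m+C\tau N \]
in each of the following cases.

{\rm({\bf a})} $\bar m=\max\{m(w),m(u)/2\}$, where either $w=u$, or $2h\le h_0$ and $w$ is a controlled solution of $(P_{2h})$.

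{\rm({\bf b})} $h=h_0$ and $\bar m=m(u)/2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be large. Consider the set of $h\in[h_*,h_0]$ for which $(P_h)$ has a controlled solution $v_h$. It contains $h_*$. It is closed by Proposition \ref{holder} below, whose proof is independent of this section, and by linear regularity theory. By case ({\bf a}) with $w=u$ and \eqref{equiv}, a controlled solution in fact satisfies $|\nabla^2v|\le A_0N/2$. The linearized problem, with operators $\cL-1/h$ and $\nabla_\xi-\partial_z\varphi_h$, is uniquely solvable. So the set is also open, and $v_h$ exists for all $h\le h_0$, with $v_h=u$ for $h\le h_*$.

Let $h_j=2^{-j}h_0$. Applying case ({\bf b}) and then case ({\bf a}) repeatedly, we find
\[ m(v_{h_j})\le\frac{m(u)}2+CN\sum_{i\le j}h_i^\gamma\le\frac{m(u)}2+CN^{1-\gamma/(2k)} . \]
For large $j$ the left side is $m(u)$. By \eqref{equiv} this gives $N\le CN^{1-\gamma/(2k)}$, so $N\le C$. Proposition \ref{holder} now gives the $C^{2,\alpha}$ bound.
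\end{proof}

It remains to prove Proposition \ref{key}. Note that $cN\le\bar m\le CN$. In case ({\bf b}) put $G=0$. In case ({\bf a}) put
\[ G=\tau N\exp\frac{w-v+C_1\delta\zeta}{\tau^4h}. \]
The parameters belonging to $h$ and $2h$ are comparable. Hence $|\nabla_\xi(w-v)|\le C\delta+C\tau^4h$ on $\partial M$, and we fix $C_1$ so that $\nabla_\xi(w-v+C_1\delta\zeta)\ge\delta-C\tau^4h$ there. By Lemma \ref{close} and \eqref{p1}, the exponent in $G$ is bounded. In both cases we obtain
\begin{equation}\label{G1}
0\le G\le C\tau N,\qquad\delta|\nabla G|\le C\tau N,\qquad\nabla_\xi G\ge cD-C\tau N\ \text{ on }\partial M.
\end{equation}
For the last inequality in case ({\bf b}), recall that $D\le\tau N$ when $\ell=1$.

In case ({\bf a}), consider a point where $|\nabla^2v-\nabla^2w|\ge\tau N$. There \eqref{a3} gives $\cL(w-v)\ge c\tau^2-C\tau^4$, while $|\cL(\delta\zeta)|\le C\delta N^{k-1}/\ell=C\tau^4$. At such a point, therefore,
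\begin{equation}\label{G2}
\cL G\ge\frac c\tau\Big(\frac Nh+\frac{\bF(\nabla G,\nabla G)}N\Big).
\end{equation}

The tensor $S$ is too rough to be differentiated, so we freeze it at a point.

\begin{lemma}\label{nomax}
Let $x_0\in\bM$. Let $\hat S$ be a symmetric tensor and $X$ a vector field with $|\hat S|_{C^2}+|X|_{C^2}\le C$ and $|\hat S-S|(x_0)\le C\tau N$. There are constants $C_2,C_3$ such that
\begin{equation}\label{freeze}
|\Phi[v,\hat S]-\Phi[v,S]|\le C_2(\tau N+Q\rho),
\end{equation}
and such that the following holds for large $N$. If $B\in C^2(M)$ satisfies
\begin{equation}\label{condB}
B\ge C_2Q\rho,\qquad|\nabla B|=o(N+D),\qquad\cL B\le o(N+D)\cT,
\end{equation}
then
\[ \Theta=\Phi[v,\hat S]+G-|\nabla v-X|^2-B \]
has no local maximum in $M$ with value greater than $\bar m+C_3\tau N$.
\end{lemma}

\begin{proof}
We have $|\hat S-S|\le C\min\{1,\tau N+Nd^\beta\}$. If $Qd^2\le1$, then $d^\beta\le\tau$ by \eqref{p1}. This proves \eqref{freeze}.

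Suppose that $y$ is such a maximum. There $\lambda=\lambda_{\max}(\nabla^2v-\hat S)\ge cN$, and $\Phi[v,S]\ge\bar m+(C_3-C)\tau N$. In case ({\bf a}), $\Phi[w,S]\le\bar m$, and Lemma \ref{close} gives
\[ |\Phi[v,S]-\Phi[w,S]|\le C|\nabla^2v-\nabla^2w|+C\tau N. \]
We fix $C_3$ so large that this forces $|\nabla^2v-\nabla^2w|\ge\tau N$ at $y$. Then \eqref{G2} holds at $y$.

Apply Lemma \ref{int} with $W=\eta-av$ and $H=H_0+G-B$, where $H_0=|\nabla v|^2+2\langle\nabla v,X\rangle-|X|^2$. We have $|\nabla H_0|\le CN$, and the differentiated equation gives
\[ \cL H_0\ge2\sum F_i\lambda_i^2-C(\cA+\cT+|\nabla\tilde f|). \]
Since $N|\bF e_1|\le C(\cA+\cT)$, the Schwarz inequality gives
\[ |\bF(e_1,\nabla H)|\le C(\cA+\cT)+\frac{\bF(\nabla G,\nabla G)}N+\cT|\nabla B| . \]
Moreover $C\cA\le\sum F_i\lambda_i^2+C'\cT$, and $D\cT\le CN/h$ by \eqref{a2} and \eqref{p1}. Using \eqref{Lw} and \eqref{condB}, we arrive for large $N$ at
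\[ cN\cT+\cL G\le C\Big(\frac Nh+\frac{\bF(\nabla G,\nabla G)}N\Big). \]
In case ({\bf a}) this contradicts \eqref{G2}, because $\tau=o(1)$. In case ({\bf b}) it says $\cT\le CN^{1/(2k)}$, whereas $\cT\ge cN^{1/(k-1)}$ by \eqref{a2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In Section \ref{B} we prove that
\begin{equation}\label{bdry}
\Phi[v,S]+G\le\bar m+C\tau N\quad\text{on }\partial M.
\end{equation}
Given $x_0\in\bM$, apply Lemma \ref{nomax} with $\hat S(x_0)=S(x_0)$, $X(x_0)=\nabla v(x_0)$ and $B=C_2Q\rho$. This $B$ satisfies \eqref{condB} by \eqref{p2}. By \eqref{freeze} and \eqref{bdry}, $\Theta\le\bar m+C\tau N$ on $\partial M$, and hence in $\bM$. Since $\Phi[v,S](x_0)\le\Theta(x_0)$, the proposition follows.
\end{proof}

\section{Second derivative estimates on the boundary}\label{B}

We begin with the barrier that absorbs the roughness of the boundary and of the data.

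\begin{lemma}\label{barrier}
Let $x_0\in\partial M$ and let $K$ be large. There is $Z\in C^\infty(M)\cap C^{0,1}(\bM)$ with
\[ Z(x_0)=0,\qquad Z\ge d^{1+\beta},\qquad|\nabla Z|\le CK^{(1-\beta)/2}, \]
such that $b^{ij}\nabla_{ij}Z\le0$ at each point of $M$, for every positive definite matrix $b$ satisfying there
\begin{equation}\label{condb}
b^{ij}\nabla_{ij}\omega\le-\tfrac{c_0}2\tr b,\qquad b\ge K^{-1}(\tr b)I .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=(1+\beta)/2$, $s=K\omega$ and $R=\rho+K^{-1}(1-e^{-s})^2$. Define $H$ by
\[ H(0)=0,\qquad H'(s)=1+\int_s^\infty t^{\beta-1}e^{-t}\,dt, \]
and set $Z=R^p+C'K^{-p}H(s)$. The first two properties are clear. The third holds because $H'$ is bounded and
\[ |\nabla R^p|\le CR^{p-1}(d+1-e^{-s})\le Cd^\beta+CK^{1-p}(1-e^{-s})^\beta . \]

Normalize $\tr b=1$ and put $b_\omega=Kb(\nabla\omega,\nabla\omega)$. The function $(1-e^{-s})^2$ is increasing, and its second derivative is at most $2e^{-2s}$. Since $p<1$,
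\[ b^{ij}\nabla_{ij}R^p\le CR^{p-1}(1+e^{-2s}b_\omega),\qquad R^{p-1}\le CK^{1-p}\max\{1,s^{\beta-1}\}. \]
If $s\le1$, the point is close to $\partial M$, so $b_\omega\ge|\nabla\omega|^2\ge c$. If $s\ge1$, then $e^{-s}\le s^{\beta-1}$. In either case
\[ b^{ij}\nabla_{ij}R^p\le CK^{1-p}(1+s^{\beta-1}e^{-s}b_\omega). \]
On the other hand $b^{ij}\nabla_{ij}H(s)\le-K(c_0/2+s^{\beta-1}e^{-s}b_\omega)$. It suffices to take $C'$ large.
\end{proof}

We always use this lemma with $K=CN^k$, where $C$ is large. By \eqref{a2} and \eqref{Lw}, the matrix $\bF$ then satisfies \eqref{condb}, and so does $E\bF E^T$ when $E$ is close to $I$. Because $\beta>1-2/k$,
\begin{equation}\label{slope}
|\nabla Z|\le CN^{k(1-\beta)/2}=o(N).
\end{equation}

The double normal estimate concerns smooth admissible functions $v$ such that, for some $\alpha'\in(0,\beta]$,
\begin{equation}\label{class}
\begin{gathered}
F(\nabla^2v+\chi)=\tilde f\ \text{ in }M,\qquad\nabla_\xi v=\tilde\varphi(x,v),\ \ \langle\xi,\nu\rangle\ge\tfrac12\ \text{ on }\partial M,\\
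|v|_{C^1}+|\tilde f|_{C^{\alpha'}}+|\xi|_{C^{1,\beta}}+|\tilde\varphi|_{C^{1,\beta}}\le C,\qquad|\nabla^2v|\le CN .
\end{gathered}
\end{equation}
By Lemma \ref{close}, controlled solutions satisfy \eqref{class} with $\alpha'=\gamma$.

\begin{proposition}\label{normal}
If $v$ satisfies \eqref{class}, then $|\nabla^2v(\xi,\cdot)|=o(N)$ on $\partial M$.
\end{proposition}

We first use this to estimate the tangential derivatives.

\begin{proof}[Proof of \eqref{bdry}]
Let $W=\eta-av$. Let $m^*$ be the larger of $\bar m+C_3\tau N$ and
\begin{equation}\label{tmax}
\max\big\{e^W\nabla^2v(t,t)+2|\nabla v|^2+G:\ x\in\partial M,\ t\in T_x\partial M,\ |t|=1\big\}.
\end{equation}
Here $C_3$ is the constant of Lemma \ref{nomax} for the fields $\hat S$, $X$ chosen below. Their bounds do not depend on $C_3$, since $cN\le m^*\le CN$ for large $N$ whatever its value. Put $\Lambda=e^{-W}(m^*-2|\nabla v|^2-G)$. Then $cN\le\Lambda\le CN$, and $\nabla^2v(t,t)\le\Lambda|t|^2$ for tangent vectors $t$.

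Define $Y_h$ as in \eqref{defY}, with $\varphi_h,\xi,v$ in place of $\varphi,\nu,u$. Differentiating the boundary condition gives $\nabla^2v(t,\xi)=\langle Y_h,t\rangle$ for tangent $t$. On $\partial M$ set
\[ \bn=\nu/\langle\xi,\nu\rangle,\qquad q=Y_h-\Lambda(\xi-\nu). \]
By \eqref{p1}, \eqref{moll} and Lemma \ref{close},
\begin{equation}\label{qY}
|q|\le C,\qquad|q-Y|+|\bn-\nu|\le C\tau N .
\end{equation}
A unit vector $e$ at a boundary point decomposes as $e=t+s\xi$, with $t$ tangent and $s=\langle\bn,e\rangle$. Then $|t|^2=1-2s\langle t,\xi-\nu\rangle-s^2|\xi|^2$, so
\[ \nabla^2v(e,e)\le\Lambda+2s\langle q,t\rangle-s^2\big(\Lambda|\xi|^2-\nabla^2v(\xi,\xi)\big). \]
By Proposition \ref{normal}, and since $\langle q,t\rangle=\langle q,e\rangle+O(|s|)$,
\begin{equation}\label{star}
\nabla^2v(e,e)\le\Lambda+2\langle\bn,e\rangle\langle q,e\rangle-cN\langle\bn,e\rangle^2 .
\end{equation}
With \eqref{qY} this gives $\Phi[v,S]+G\le m^*+C\tau N$ on $\partial M$. It therefore suffices to rule out $m^*>\bar m+C_3\tau N$.

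Suppose that this inequality holds. Then $m^*$ is attained in \eqref{tmax} at some $x_0\in\partial M$ and some tangent vector $e_1$. Choose vector fields $X,\hat q,\hat\bn$ with bounded $C^2$ norms such that
\[ X(x_0)=\nabla v(x_0),\qquad\hat q(x_0)=q(x_0),\qquad|\bn-\hat\bn|\le Cd^{1+\beta}\ \text{ on }\partial M. \]
Let $\hat S=\hat q\otimes\hat\bn+\hat\bn\otimes\hat q$. By \eqref{qY}, $|\hat S-S|(x_0)\le C\tau N$.

The field $Y_h$ is an affine function of $\nabla v$, with coefficients bounded by $C$ in $C^\beta$ and by $CQ$ in $C^1$. By \eqref{moll} and \eqref{G1}, the gradient of $\Lambda(\xi-\nu)$ is at most $C\tau N+C\delta(N+|\nabla G|)\le C\tau N$. Since $\min\{d^\beta,Qd\}^2\le Qd^{1+\beta}$, we get
\[ |q-\hat q|^2\le C\big(|\nabla v-X|^2+Qd^{1+\beta}+\tau^2N^2d^2\big)\quad\text{on }\partial M. \]
By \eqref{star},
\[ \lambda_{\max}(\nabla^2v-\hat S)\le\Lambda+\frac CN|q-\hat q|^2+Cd^{1+\beta}\quad\text{on }\partial M. \]
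Take
\[ B=C_4(1+Q/N)Z+C_4(Q+\tau N)\rho \]
with $C_4\ge C_2$ large. Then the function $\Theta$ of Lemma \ref{nomax} satisfies $\Theta\le m^*$ on $\partial M$. By \eqref{p2}, \eqref{slope} and $\cL Z\le0$, the function $B$ satisfies \eqref{condB}. Hence $\Theta\le m^*$ in $\bM$.

Extend $e_1$ by parallel transport along geodesics from $x_0$. The inequality $\Theta\le m^*$ persists if $\lambda_{\max}(\nabla^2v-\hat S)$ is replaced by $(\nabla^2v-\hat S)(e_1,e_1)$. It is then an equality at $x_0$, where $\hat S(e_1,e_1)=0$ and $\nabla_{11}v=\Lambda$. Differentiate at $x_0$ in the inward direction $\xi$. Since $\nabla_\xi|\nabla v|^2=o(N)$ by Proposition \ref{normal}, we obtain
\begin{equation}\label{hopf}
e^W\big((\nabla_\xi\nabla^2v)(e_1,e_1)+\Lambda\nabla_\xi W\big)+\nabla_\xi G\le o(N+D).
\end{equation}

The function $P=\nabla_\xi v-\varphi_h(\cdot,v)$ vanishes on $\partial M$. So at $x_0$ we have $|\nabla_{11}P|\le C|\nabla P|=o(N)$, again by Proposition \ref{normal}. On the other hand,
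\[ \nabla_{11}P=(\nabla_\xi\nabla^2v)(e_1,e_1)+2\nabla^2v(e_1,\nabla_1\xi)-\Lambda\,\partial_z\varphi_h+O(Q). \]
Here $\nabla_1\xi=\nabla_1\nu+o(1)$. The vector $\nabla_1\nu$ is tangent, and $e_1$ is an eigenvector of the tangential part of $\nabla^2v$. Thus $\nabla^2v(e_1,\nabla_1\nu)=\Lambda\langle\nabla_1\nu,e_1\rangle\le-\kappa\Lambda$, and
\[ (\nabla_\xi\nabla^2v)(e_1,e_1)\ge(\varphi_z+2\kappa)\Lambda-o(N)-CQ . \]
Also $\nabla_\xi W=\nabla_\nu\eta-a\varphi+o(1)$. In both formulas $\varphi$ and $\varphi_z$ are evaluated at $(x_0,u(x_0))$. By \eqref{w2}, \eqref{p2} and \eqref{G1}, the left side of \eqref{hopf} is at least $c(N+D)-o(N+D)$. This is a contradiction for large $N$.
\end{proof}

In the double normal estimate $\tilde f$ cannot be differentiated. We use difference quotients in a sequence of shrinking boundary strips.

\begin{proof}[Proof of Proposition \ref{normal}]
Fix $\varepsilon\in(0,1)$ and $x_0\in\partial M$, and let $N$ be large depending on $\varepsilon$. In normal coordinates at $x_0$, let $\hat\xi$ and $\hat\varphi$ be the first order Taylor polynomials of $\xi$ at $x_0$ and of $\tilde\varphi$ at $(x_0,v(x_0))$. Fix a small $r_0\ge c$ so that $\hat\xi$ points inward on $\partial M\cap\{d<2r_0\}$, and let $\Omega=M\cap\{d<r_0\}$. The flow $\Xi_t$ of $\hat\xi$ maps $\bar\Omega$ into $\bM$ for small $t>0$. Put
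\[ P=\nabla_{\hat\xi}v-\hat\varphi(\cdot,v),\qquad P_t=\frac{v\circ\Xi_t-v}t-\hat\varphi(\cdot,v). \]
Then $|P|\le C$ in $\Omega$, and $|P|\le Cd^{1+\beta}$ on $\partial M\cap\bar\Omega$. Hence, for suitable constants,
\[ |P|\le C_5Z\ \text{ on }\partial\Omega,\qquad|P_t-P|\le C_6Nt\ \text{ in }\bar\Omega . \]
Let $\mu=\alpha'/3$, $s_j=2^{-j}N^{-1/2}$, $\varepsilon_0=\varepsilon$ and $\varepsilon_{j+1}=\varepsilon_j+2s_j^\mu$. We claim that for all $j\ge0$,
\begin{equation}\label{ind}
|P|\le C_5Z+\varepsilon_jN\omega+Ns_j^{1+\mu}\quad\text{in }\Omega .
\end{equation}
This holds for $j=0$ because $Ns_0^{1+\mu}\ge N^{1/3}$. Assume it for $j$. Put $s=s_j$, $t=s^{1+2\mu}$, $\Omega_s=\Omega\cap\{\omega<s\}$ and
\[ \Psi=C_5Z+\varepsilon_jN\omega+Ns^\mu(2\omega-\omega^2/s)+C_6Nt . \]
Then $|P_t|\le\Psi$ on $\partial\Omega_s$.

Suppose that $\pm P_t-\Psi$ has a maximum at some $x\in\Omega_s$. The metrics $\Xi_t^*g$ and $g$ differ by $O(t)$ in $C^1$, and $|\nabla v|\le C$. So $\nabla^2(v\circ\Xi_t)+\chi=\Xi_t^*U+O(t)$, and at $x$,
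\[ \pm\big(\Xi_t^*U-(1+t\hat\varphi_z)U\big)\le t(\nabla^2\Psi+Cg). \]
In suitable orthonormal frames at $x$ and $\Xi_t(x)$, the differential of $\Xi_t$ is $I+O(t)$. For either sign the inequality thus takes the form
\[ A_2\le E_1^TA_1E_1+tE_2^T(\nabla^2\Psi+CI)E_2,\qquad|E_i-I|\le Ct, \]
where $A_1,A_2$ are the matrices of $U(x)$ and $U(\Xi_t(x))$ in some order. Evaluate $\bF,\cT,\cA$ at $A_1$, and set $b=E_2\bF E_2^T$. By concavity,
\[ -Ct^{\alpha'}\le F(A_2)-F(A_1)\le Ct\cA+Ct(1+tN)\cT+t\,b^{ij}\nabla_{ij}\Psi . \]
The matrix $b$ satisfies \eqref{condb} and $b\ge\frac12F_{\min}I$, and $|\nabla\omega|\ge c$ in $\Omega_s$. Therefore
\[ b^{ij}\nabla_{ij}\Psi\le-c\varepsilon N\cT-cs^{\mu-1}NF_{\min}. \]
Since $t^{\alpha'-1}=s^{\mu-1+6\mu^2}$, we obtain
\[ c\varepsilon N\cT+cs^{\mu-1}NF_{\min}\le Cs^{\mu-1+6\mu^2}+C\cA+C(1+tN)\cT . \]
By \eqref{a4}, $C\cA\le\frac c2\varepsilon N\cT+C'\varepsilon^{-1}NF_{\min}$. Also $NF_{\min}\ge c$ and $t\le s\le N^{-1/2}$. So the last display is false for large $N$, independently of $j$.

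Thus $|P_t|\le\Psi$ in $\Omega_s$. As $2C_6t\le(s/2)^{1+\mu}$, this gives \eqref{ind} for $j+1$ in $\Omega_s$. In the rest of $\Omega$ it follows from \eqref{ind} for $j$, because $s^{1+\mu}\le s^\mu\omega$ there. The claim is proved.

Letting $j\to\infty$ gives $|P|\le C_5Z+2\varepsilon N\omega$. Both sides vanish at $x_0$, so \eqref{slope} yields $|\nabla P(x_0)|\le C\varepsilon N+o(N)$. Finally $\nabla P=\nabla^2v(\xi,\cdot)+O(1)$ at $x_0$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Existence and sharpness}\label{E}

Once the Hessian is bounded, the H\"older estimate follows from the uniformly elliptic theory. We include the standard blow-up argument. It uses the following fact. Let $\tilde F$ be concave and uniformly elliptic, and let $\tilde F(D^2w)=0$ in the unit ball, or in the unit half ball with $\partial_nw=0$ on the flat part. Then on the concentric ball or half ball of radius $\frac12$,
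\[ |w|_{C^{2,\bar\alpha}}\le C(\sup|w|+|\tilde F(0)|), \]
where $\bar\alpha>0$ and $C$ depend only on $n$ and the ellipticity constants. This is the Evans--Krylov theorem and its boundary version \cite{MS,LZ}. By scaling, a solution with bounded Hessian in $\R^n$, or in a half space with affine Neumann data, is a quadratic polynomial.

\begin{proposition}\label{holder}
If $v$ satisfies \eqref{class}, then $|v|_{C^{2,\alpha'}(\bM)}$ is bounded in terms of $N$, $\alpha'$, $g$, $\chi$, the constants in \eqref{class} and the $C^{2,\beta}$ character of $\partial M$.
\end{proposition}

\begin{proof}
The values of $U$ lie in a fixed compact subset of $\Gamma_k$. There $F$ agrees with a concave uniformly elliptic operator, the infimum of its tangent planes at points of this set.

Suppose that there is a sequence of problems with common bounds and with $[\nabla^2v_j]_{C^{\alpha'}}=R_j^{\alpha'}\to\infty$. Choose $x_j,y_j$ at which the H\"older quotient is at least half of this seminorm. Then $R_jd(x_j,y_j)$ is bounded. Take normal coordinates at $x_j$, or at the nearest boundary point if $R_j\dist(x_j,\partial M)$ is bounded along a subsequence. Let $w_j(y)=R_j^2(v_j-l_j)(y/R_j)$, where $l_j$ is the affine Taylor polynomial of $v_j$ at the origin.

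The $w_j$ are locally bounded in $C^{2,\alpha'}$. The rescaled metrics, lower order terms and right hand sides converge to constants in $C^{\alpha'}_{\rm loc}$. In the boundary case the boundaries converge to a hyperplane in $C^{2,\alpha'}_{\rm loc}$. The vector fields and boundary data converge in $C^{1,\alpha'}_{\rm loc}$ to a constant oblique vector and an affine function. After a linear change of variables, the fact above shows that a subsequential limit $w$ is a quadratic polynomial.

Thus $D^2w_j$ converges locally uniformly to a constant. Expanding $F$ at the limiting matrix, we see that $w_j-w$ solves a linear elliptic equation with constant coefficients, whose right hand side tends to $0$ in $C^{\alpha'}_{\rm loc}$. Its oblique boundary data tend to $0$ in $C^{1,\alpha'}_{\rm loc}$. By the linear Schauder estimates \cite[Chapter 6]{GT}, $w_j-w\to0$ in $C^{2,\alpha'}_{\rm loc}$. This contradicts the choice of $x_j,y_j$.
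\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The uniqueness statements follow from the maximum principle and Hopf's lemma.

(i) Fix $C'$ so large that $u_0=C'\ul u$ is admissible, $\sigma_k(\nabla^2u_0+\chi)\ge\psi$ and $\Delta u_0\ge\tr\chi$. Let $u$ be an admissible solution. Then $u+u_0$ is subharmonic, so it attains its maximum on $\partial M$, at a point where $\varphi(x,u)\le C$. By comparison, $u-u_0$ attains its minimum on $\partial M$, at a point where $\varphi(x,u)\ge-C$. Hence
\begin{equation}\label{C0}
|u|\le C+\gamma_0^{-1}\big(C+\sup|\varphi(\cdot,0)|\big).
\end{equation}
If all data are smooth, consider for $0\le t\le1$ the problems with data
\[ \psi_t=t\psi+(1-t)\sigma_k(\nabla^2u_0+\chi),\qquad\varphi_t=\varphi+(1-t)\big(\nabla_\nu u_0-\varphi(\cdot,0)\big). \]
The function $u_0$ solves the problem for $t=0$. Since $\partial_z\varphi_t=\varphi_z$, condition \eqref{w2} holds along the path, and the linearized problems are uniquely solvable. By \eqref{C0}, Theorem \ref{main} and the continuity method, there is a smooth solution for $t=1$. This argument uses \eqref{w2} only for $z$ in a bounded interval determined by \eqref{C0}.

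In general, extend $\ul u$ to a $C^{2,\beta}$ function on $\tilde M$ that is positive outside $\bM$. Mollify it and subtract small constants, to obtain $\ul u_j\to\ul u$ in $C^2$ with $M_j=\{\ul u_j<0\}\supset\bM$. Extend $\eta$, and extend and mollify $\psi$ and $\varphi$. Adding a small multiple of $\ul u$ to $\eta$ makes \eqref{w1} strict. For large $j$, conditions \eqref{adm}--\eqref{w2} then hold on $M_j$, with a slightly larger $K_0$ and for $z$ in the required interval. All quantities listed in Theorem \ref{main} are controlled uniformly in $j$. So the smooth solutions on $M_j$ are bounded in $C^{2,\alpha}$, and a subsequence converges in $C^2(\bM)$ to an admissible solution $u\in C^{2,\alpha}(\bM)$. The estimate of Theorem \ref{main} passes to the limit. It involves $|u|_{C^0}$ but not $\gamma_0$.

(ii) For $0<\varepsilon<1$ let $u_\varepsilon$ be the solution with $\nabla_\nu u_\varepsilon=\varepsilon u_\varepsilon+\varphi$. By \eqref{C0}, $|\varepsilon u_\varepsilon|\le C$. Put $w_\varepsilon=u_\varepsilon-\min u_\varepsilon\ge0$ and $L_\varepsilon=\max w_\varepsilon$. Theorem \ref{grad} gives $|\nabla w_\varepsilon|\le C(1+L_\varepsilon)$. Since $\Delta w_\varepsilon\ge-C$ and $|\nabla_\nu w_\varepsilon|\le C$, integration by parts gives $\int_M|\nabla w_\varepsilon|^2\le CL_\varepsilon$. If $L_\varepsilon$ were unbounded, a sequence of the functions $w_\varepsilon/L_\varepsilon$, each of oscillation one, would converge uniformly to a constant. So $L_\varepsilon\le C$, and the $w_\varepsilon$ are bounded in $C^{2,\alpha}$. Along a sequence $\varepsilon\to0$ they converge to the required solution, with $c=\lim\varepsilon\min u_\varepsilon$.
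\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $B=B_{1/3}(0)$, $x'=(x_1,\dots,x_{k-1})$, $q=2-2/k\in(1,2)$ and
\[ u=(1+x_k^2)|x'|^q . \]
Where $x'\ne0$, the Hessian of $u$ in the first $k$ variables is positive definite, and
\[ \sigma_k(\nabla^2u)=\psi:=2q^{k-1}(1+x_k^2)^{k-2}\big(q-1-(q+1)x_k^2\big). \]
This function is smooth and positive on $\bar B$. On $\partial B$ we have $\nabla_\nu u=u+\phi$, where
\[ \phi=-\big((3q+1)(1+x_k^2)+6x_k^2\big)|x'|^q\in C^{1,1-2/k}(\partial B). \]

Suppose that $v\in C^2(B)\cap C^1(\bar B)$ is an admissible solution of \eqref{robin}. For $0<t<1$ the function $u-tv$ has no interior maximum. Where $x'\ne0$ this follows from ellipticity. Where $x'=0$, no $C^2$ function touches $u$ from above. At a boundary maximum, $u-tv+(1-t)\phi=\nabla_\nu(u-tv)\le0$. Letting $t\to1$ gives $u\le v$.

For $t>1$ the function $u-tv$ has no interior minimum. Where $x'\ne0$ this again follows from ellipticity. At a minimum with $x'=0$, the Hessian of $v$ would be nonpositive on a subspace of dimension $n-k+1$, whereas a matrix in $\Gamma_k$ has at least $k$ positive eigenvalues. The boundary condition now gives $u\ge v$ as $t\to1$. Thus $v=u$, which is not in $C^2(B)$.
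\end{proof}

\begin{thebibliography}{99}

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations III: functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CLW} S. Chen, J. Liu and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. 194 (2021), 745--793.

\bibitem{Ga} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GX} B. Guan and N. Xiang, \emph{On estimates for fully nonlinear elliptic equations with Neumann boundary conditions on Riemannian manifolds}, arXiv preprint, 2018.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

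\bibitem{ITW} N. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.

\bibitem{JT} H. Jian and X. Tu, \emph{Boundary $C^{2,\alpha}$ regularity for the oblique boundary value problem of Monge--Amp\`ere equations}, arXiv:2111.09765.

\bibitem{JiT} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations I, II, III}, arXiv:1511.08935, 1606.02377, 1812.01235.

\bibitem{LZ} D. Li and K. Zhang, \emph{Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018), 923--967.

\bibitem{LTU} P.-L. Lions, N. S. Trudinger and J. Urbas, \emph{The Neumann problem for equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 39 (1986), 539--563.

\bibitem{Lyu} Y. Lyu, \emph{On the Neumann problem for the $k$-Hessian equation in uniformly convex domains}, arXiv:2612.06290.

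\bibitem{MQ} X.-N. Ma and G. Qiu, \emph{The Neumann problem for Hessian equations}, Comm. Math. Phys. 366 (2019), 1--28.

\bibitem{MS} E. Milakis and L. Silvestre, \emph{Regularity for fully nonlinear elliptic equations with Neumann boundary data}, Comm. Partial Differential Equations 31 (2006), 1227--1252.

\bibitem{Sa} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013), 63--99.

\bibitem{Tr} N. S. Trudinger, \emph{On degenerate fully nonlinear elliptic equations in balls}, Bull. Austral. Math. Soc. 35 (1987), 299--307.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008), 993--1028.

\bibitem{Ur} J. Urbas, \emph{On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations}, Indiana Univ. Math. J. 39 (1990), 355--382.

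\end{thebibliography}

\end{document}
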